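\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\definecolor{cA}{HTML}{E15759}
\definecolor{cB}{HTML}{4E79A7}
\definecolor{cC}{HTML}{59A14F}
\definecolor{cD}{HTML}{EDC948}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}

\title[From three circles to the largest 4-colorable disk]{From three circles to\\the largest 4-colorable disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a disk of radius $r$ contains a 5-chromatic unit-distance graph if and only if $r>\sqrt{4/3-1/\sqrt3}\approx 0.8695$. To our knowledge, the smallest radius previously known to suffice was $1.15$. We also show that every strip of width greater than $1$ contains such a graph. The graphs are grown from nearly rotation-invariant sets of algebraic edge directions, and no computer verification is needed.
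\end{abstract}

\maketitle

\section{Introduction}

How large can a disk be if its points are to be colored with four colors so that points at distance 1 get different colors? Call a subset of the plane \emph{$k$-colorable} if it has such a coloring with $k$ colors. A \emph{unit-distance graph} is a finite set of points in which two points are adjacent when they are at distance 1. By compactness~\cite{compactness}, a set fails to be 4-colorable exactly when it contains a 5-chromatic unit-distance graph. The question therefore asks how little room such a graph can occupy.

For three colors the answers are known. A disk is 3-colorable exactly when its radius is at most $1/\sqrt3$ (Kruskal~\cite{kruskal}), and a strip exactly when its width is at most $\sqrt3/2$ (Bauslaugh~\cite{bauslaugh}). For four colors there was no upper bound at all until de Grey~\cite{degrey} found a 5-chromatic unit-distance graph in 2018. Disks and strips were then studied in the Polymath16 project~\cite{polymath}, and strips also by Oostema, Martins, and Heule~\cite{strips}. Recently, Shukla~\cite{shukla} fitted a 5-chromatic unit-distance graph into a disk of radius $23/20$, which is the best bound we know of. In the other direction, Figure~\ref{fig:disk} shows a 4-coloring of the disk of radius
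\[
r_*=\sqrt{\frac43-\frac1{\sqrt3}}=0.86947\ldots.
\]
We recall this value as a lower bound from the Polymath16 discussions, and we do not claim the coloring as new.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
  \begin{scope}
    \clip (0,0) circle (0.86947);
    \foreach \a/\col in {90/cA,210/cB,330/cC}
      \fill[\col] (\a:0.57735) circle (1);
    \foreach \a/\col in {90/cA,210/cB,330/cC} {
      \begin{scope}
        \clip ({\a+120}:0.57735) circle (1);
        \fill[\col] ({\a+240}:0.57735) circle (1);
      \end{scope}
    }
    \begin{scope}
      \clip (90:0.57735) circle (1);
      \clip (210:0.57735) circle (1);
      \fill[cD] (330:0.57735) circle (1);
    \end{scope}
    \foreach \a in {90,210,330} \draw (\a:0.57735) circle (1);
  \end{scope}
  \draw[thick] (0,0) circle (0.86947);
  \foreach \a/\k in {90/1,210/2,330/3} {
    \fill (\a:0.57735) circle (0.016);
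    \node at (\a:0.7) {$y_{\k}$};
  }
\end{tikzpicture}
\caption{A 4-coloring of the disk of radius $r_*$, cut out by the unit circles around the vertices of a unit equilateral triangle}
\label{fig:disk}
\end{figure}

We prove that this coloring cannot be improved, even with nonmeasurable color classes:

\begin{theorem}\label{thm:main}
A closed disk of radius $r$ contains a 5-chromatic unit-distance graph if and only if $r>r_*$.
\end{theorem}

The same proof applies to strips.

\begin{theorem}\label{thm:strip}
Every strip of width greater than $1$ contains a 5-chromatic unit-distance graph.
\end{theorem}

We do not claim that Theorem~\ref{thm:strip} is sharp. The remaining gap is small, since cyclically colored rectangles of base $1/3$ give a 4-coloring of the strip of width $2\sqrt2/3\approx0.943$.

Graphs near the threshold of Theorem~\ref{thm:main} cannot be assembled from Moser spindles, because the spindle needs a disk of radius at least $3/\sqrt{11}>0.9$. Our construction instead resembles that of the spindle-free graph of Heule and Przybocki~\cite{hp}, who built on work of Haugland~\cite{haugland}: we fix a symmetric set of algebraic edge directions, and grow a point set by adding these directions until four colors no longer suffice. Their directions are invariant under a rotation of order 7. Ours are asymptotically invariant under every algebraic rotation, and this lets us use a limiting argument where they use a SAT computation. The price is that we obtain no bound on the number of vertices.

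The limiting argument uses a rigidity theorem from OpenAI's proof~\cite{OAI} that the plane is not 5-colorable. Proposition~\ref{prop:transfer} adapts the transfer argument of that paper to bounded regions; see \cite{davies,kkv} for extensions to higher dimensions. We also credit to \cite{OAI} the ideas of taking weak limits of colorings along circles and of extracting connected sets from a smoothed coloring. The use of density points goes back to Falconer~\cite{falconer}, and the study of unit circles around the vertices of a map to Woodall~\cite{woodall} and Townsend~\cite{townsend}. Our contribution is the analysis of points where three or four colors meet when only part of the surrounding unit circle is available, which is what produces the exact constant.

\section{Constructing the graphs}

We work in $\C$, write $S^1$ for the unit circle with arc length, and put $\omega=e^{i\pi/3}$. The set of colors is $[4]=\{1,2,3,4\}$. Throughout, $\Omega$ is a nonempty bounded open set.

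The proof has three steps. We first grow a sequence of unit-distance graphs in $\Omega$, and show that if all of them are 4-colorable, then almost all of $\Omega$ has a measurable 4-coloring. We then show that, away from the points where all four colors meet, this coloring can be reduced to a finite map in which no three regions meet. Finally, for the disks and strips in question, we rule out both the four-color points and the map.

\subsection{Edge directions}

Let $\Qb\subset\C$ be the field of algebraic numbers, and enumerate the group $T=\Qb\cap S^1$ as $v_1,v_2,\dots$. Our $n$th set of edge directions is
\[
D_n=\{v_1^{e_1}\cdots v_n^{e_n}: 0\le e_1,\dots,e_n\le n\}.
\]

The following theorem is what makes symmetry under $T$ useful. Let $Y$ be the compact group of characters of the discrete additive group $\Qb$. The group $T$ acts on $Y$ by $(v\chi)(z)=\chi(vz)$. Let $Y_0\subset Y$ consist of the restrictions of the continuous characters of $\C$. This set is $T$-invariant and $\sigma$-compact.

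\begin{theorem}[{Haar rigidity, OpenAI~\cite[\S\S2--4]{OAI}}]\label{thm:rigid}
The only $T$-invariant Borel probability measure $\nu$ on $Y$ with $\nu(Y_0)=0$ is Haar measure.
\end{theorem}

\subsection{Growing procedure}

Starting from the origin, we add each direction up to $n$ times:
\[
P_n=\Bigl\{\sum_{d\in D_n}m_d\,d : m_d\in\{0,\dots,n\}\Bigr\}.
\]
Let $G_n(\Omega)$ be the unit-distance graph on $P_n\cap\Omega$. Every algebraic number of modulus at most 2 is a sum of two elements of $T$, so the sets $P_n$ increase to $\Qb$.

A \emph{weak coloring} of $\Omega$ consists of disjoint Borel sets $A_1,\dots,A_4\subseteq\Omega$ covering almost all of $\Omega$, such that no $A_j$ contains two points at distance 1, and every point of $A_j$ is a Lebesgue density point of $A_j$. Points outside $\bigcup_jA_j$ are \emph{uncolored}.

\begin{proposition}\label{prop:transfer}
If every $G_n(\Omega)$ is 4-colorable, then $\Omega$ has a weak coloring.
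\end{proposition}

\begin{proof}
By compactness, $\Qb\cap\Omega$ is 4-colorable. Repeat such a coloring periodically along the lattice $\Lambda=N\Z[i]$, where $N>1+\operatorname{diam}\Omega$ is an integer, and label all other algebraic points $0$. This gives a map $\kappa_0\colon\Qb\to\{0,\dots,4\}$ under which points at distance 1 never share a nonzero label.

Consider the compact metrizable space $X=\{0,\dots,4\}^{\Qb}\times S^1\times\C/\Lambda$. Translation by $z\in\Qb$ and rotation by $v\in T$ act on $X$ by sending $(\kappa,\theta,w)$ to
\[
(\kappa(\cdot+z),\,\theta,\,w+\theta z)\qquad\text{and}\qquad(\kappa(v\,\cdot),\,\theta v,\,w),
\]
respectively. Choose $u=v_1^{e_1}\cdots v_n^{e_n}$ and $a=\sum_{d\in D_n}m_dd$ at random, with all $e_l\in\{0,\dots,n-1\}$ and $m_d\in\{0,\dots,n\}$ uniform and independent. Let $\mu_n$ be the law of $(\kappa_0(a+u\,\cdot),u,a)\in X$. For $l\le n$, translation and rotation by $v_l$ replace $(u,a)$ by $(u,a+uv_l)$ and $(uv_l,a)$. Each changes the law by at most $1/n$ in total variation. Hence a weak limit point $\mu$ of the $\mu_n$ is invariant under all translations and rotations.

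Let $U_z$ be the translation operators on $L^2(\mu)$, and let $\phi_j$ be the indicator of $\kappa(0)=j$ for $j\in[4]$. The function $z\mapsto\langle U_z\phi_j,\phi_j\rangle$ is $T$-invariant and vanishes on $T$. Fix a continuous function $b\colon\C/\Lambda\to[0,1]$ that is positive exactly on the image of $\Omega$, and regard it as a function on $X$. The closed condition $\sum_j\phi_j\ge b$ holds almost everywhere for each $\mu_n$, and so also for $\mu$.

Let $\mathcal H$ be the closed subspace of those $\phi\in L^2(\mu)$ for which $z\mapsto U_z\phi$ is continuous in the Euclidean topology, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. By Bochner's theorem and dominated convergence, $\phi\in\mathcal H$ if and only if the spectral measure of $\phi$ is carried by $Y_0$. Thus $\Pi$ is the spectral projection of $Y_0$. The space $\mathcal H$ contains $b$ and is closed under taking absolute values. If $\phi\ge0$, then $|\Pi\phi|$ is at least as close to $\phi$ as $\Pi\phi$ is, so $\Pi\phi\ge0$. Therefore the functions $h_j=\Pi\phi_j$ satisfy $h_j\ge0$ and $\sum_jh_j\ge b$.

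The spectral measure of $\phi_j$ is $T$-invariant. By Theorem~\ref{thm:rigid}, its restriction to $Y\setminus Y_0$ is a multiple of Haar measure, whose Fourier coefficients vanish away from $0$. It follows that
\[
\langle U_vh_j,h_j\rangle=\langle U_v\phi_j,\phi_j\rangle=0\qquad(v\in T).
\]
On $\mathcal H$, the operators $U_z$ extend by continuity to all $z\in\C$, and they remain unitary and order-preserving. Choose jointly measurable functions $H_j\ge0$ on $\C\times X$ with $H_j(z,\cdot)=U_zh_j$. Since $T$ is countable, Fubini's theorem gives a point $\xi=(\kappa,\theta,w)\in X$ such that, for almost every $z$,
\[
\sum_jH_j(z,\xi)\ge b(w+\theta z),\qquad H_j(z,\xi)H_j(z+v,\xi)=0\quad(j\in[4],\ v\in T).
\]
Lift $w$ to $\C$ and put $B_j=\Omega\cap\{w+\theta z:H_j(z,\xi)>0\}$. These sets cover almost all of $\Omega$. The measure of $B_j\cap(B_j+v)$ is continuous in $v$ and vanishes on $\theta T$, so it vanishes on $S^1$. Consequently, no two density points of $B_j$ are at distance 1. Shrink the $B_j$ to disjoint sets with the same union, and let $A_j$ be the set of density points of $B_j$ in $\Omega$.
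\end{proof}

\subsection{Palettes}

Fix a weak coloring of $\Omega$. For $x\in\Omega$, let
\[
C(x)=\{j\in[4]:x\in\overline{A_j}\},\qquad J(x)=\{u\in S^1:x+u\in\Omega\}.
\]
The set $C(x)$ is nonempty. We call $x$ a \emph{four-color point} if $C(x)=[4]$, and \emph{triangular} if it is a vertex of a unit equilateral triangle with all vertices in $\Omega$. A point $p\in\Omega$ is \emph{typical} if $p+u$ is colored for almost every $u\in J(p)$. Almost every point is typical, so the typical points of $A_j$ are dense in $\overline{A_j}$.

We record which colors appear next to the unit circle around $x$. Consider all weak-$*$ limits $h\in L^\infty(J(x))$ of the functions $u\mapsto\one_{A_j}(p_n+u)$, where the $p_n$ are typical and tend to $x$. Take the essential union of the sets $\{h>0\}$, and let $E_j(x)$ be its set of density points in $J(x)$. The \emph{palette} in direction $u\in J(x)$ is
\[
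L_x(u)=\{j\in[4]:u\in E_j(x)\}.
\]

\begin{lemma}\label{lem:palette}
For every $x\in\Omega$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item As a typical point $p$ tends to $x$, the measure of the set of $u\in J(x)$ for which $p+u$ does not have a color in $L_x(u)$ tends to $0$.
\item If $j\in C(x)$, then $L_x(u)\not\subseteq\{j\}$ for almost every $u\in J(x)$.
\item $L_x(u)\subseteq C(x+u)$ for every $u\in J(x)$.
\item If $u,\omega u\in J(x)$, then $L_x(u)\cap L_x(\omega u)=\emptyset$.
\item If $u,v\in J(x)$ and $x+u+v\in\Omega$, then $L_x(u)\cup L_x(v)\ne[4]$.
\item If $x+u$ is triangular, then $|L_x(u)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E_j=E_j(x)$. By weak-$*$ compactness, the integral of $\one_{A_j}(p+u)$ over $J(x)\setminus E_j$ tends to $0$. Since $p$ is typical and $\Omega$ is open, the measure of the set of $u\in J(x)$ with $p+u$ uncolored also tends to $0$. This proves (a), and taking $p\in A_j$ gives (b). For (c), note that every limit $h$ vanishes on the open set of $u$ with $x+u\notin\overline{A_j}$.

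The remaining parts rest on the following claim:
\begin{equation}\label{eq:virtual}
u\in E_j,\quad v\in S^1\setminus\{u,-u\}\quad\Longrightarrow\quad x+u+v\notin A_j.
\end{equation}
Let $h$ be a limit along $p_n$. The product $\one_{A_j}(p_n+u)\one_{A_j}(p_n+u+v)$ is identically zero. The sum of two independent uniform unit vectors has an absolutely continuous law, so the second factor tends to $\one_{A_j}(x+u+v)$ in $L^1(S^1\times S^1)$. Hence $h(u)\one_{A_j}(x+u+v)=0$ almost everywhere. As $h$ was arbitrary, \eqref{eq:virtual} holds for almost every $(u,v)\in E_j\times S^1$. The map $(u,v)\mapsto x+u+v$ is a local diffeomorphism where $v\ne\pm u$, and both $E_j\times S^1$ and $A_j$ consist of density points. So \eqref{eq:virtual} holds without exception.

For (d), take $h$ and $p_n$ as before. For large $n$, write $p_n+u-x$ as a sum of two unit vectors, and let $\psi_n(u)$ be the one close to $\omega u$. The other is close to $\overline\omega u$. By \eqref{eq:virtual}, we have $\one_{A_j}(p_n+u)\one_{E_j}(\psi_n(u))=0$. The maps $\psi_n$ tend in $C^1$ to the rotation by $\omega$, so the second factor tends to $\one_{E_j}(\omega u)$ in $L^1$. Thus $h(u)\one_{E_j}(\omega u)=0$ almost everywhere. It follows that $E_j\cap\overline\omega E_j$ is null. It is then empty, because both sets consist of density points.

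If (e) fails for one pair $(u,v)$, then it fails for a set of pairs of positive measure, again because the $E_j$ consist of density points. For almost every such pair, $x+u+v$ is colored and $v\neq\pm u$. This contradicts \eqref{eq:virtual}, applied to $(u,v)$ or to $(v,u)$.

Similarly, if (f) fails, then after renaming the colors there is a set of $u$ of positive measure for which $x+u$ is triangular and $L_x(u)\supseteq\{1,2,3\}$. For almost every such $u$, \eqref{eq:virtual} gives $x+u+v\in A_4$ for almost every $v\in J(x+u)$. Two of these vectors $v$ differ by a factor $\omega$, which gives two points of $A_4$ at distance 1.
\end{proof}

Call a pair of distinct colors $\{j,k\}$ \emph{separated at $x$} if $L_x(u)=\{j,k\}$ on a set of positive measure. We show next that, in a suitable sense, separated colors cannot share a border near $x$. For this we use the averages
\[
f_j^\varepsilon(z)=\int_\C\one_{A_j}(z+\varepsilon w)\,e^{-\pi|w|^2}\,dw .
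\]
They have Lipschitz constant $O(1/\varepsilon)$. As $\varepsilon\to0$, we have $f_j^\varepsilon\to1$ pointwise on $A_j$, $f_j^\varepsilon\to0$ locally uniformly off $\overline{A_j}$, and $\sum_jf_j^\varepsilon\to1$ locally uniformly on $\Omega$. Moreover,
\begin{equation}\label{eq:sum}
f_j^\varepsilon(z)+f_j^\varepsilon(z')\le1\qquad\text{whenever }|z-z'|=1.
\end{equation}

A \emph{blow-up} at $x\in\Omega$ is a weak-$*$ limit $(g_1,\dots,g_4)$ in $L^\infty(\C)^4$ of the functions $w\mapsto\one_{A_j}(x_n+\varepsilon_nw)$, where $x_n\to x$ and $\varepsilon_n\to0$. It satisfies $\sum_jg_j=1$. Its \emph{colors} are the $j$ with $g_j\ne0$, and they belong to $C(x)$.

\begin{lemma}\label{lem:connected}
Let $M$ be either $C(x)$ or the set of colors of a blow-up at $x$. Then $M$ has no partition into nonempty sets $M_1,M_2$ such that all pairs $\{j,k\}$ with $j\in M_1$ and $k\in M_2$ are separated at $x$.
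\end{lemma}

\begin{proof}
First consider a blow-up, and let $F_j$ be the closed support of $g_j$. Suppose that $L_x(u)=\{j,k\}$ for all $u$ in a set $E$ of positive measure, and consider the double cone
\[
\Gamma=\{sv: s\in\R,\ iv\in E\}.
\]
For $w\in\C$, $s\in\R$ and $v\in S^1$, put
\[
p=x_n+\varepsilon_nw,\qquad q=p+\varepsilon_nsv,\qquad u_n=v\,e^{i\arccos(\varepsilon_ns/2)}.
\]
The point $p+u_n$ is at distance 1 from both $p$ and $q$. So if $p\in A_j$ and $q\in A_k$, then it has neither color $j$ nor color $k$. For fixed $s$, the map $v\mapsto u_n$ is a rotation. By Lemma~\ref{lem:palette}(a), the integral of $\one_{A_j}(p)\one_{A_k}(q)\one_E(u_n)$ over any bounded set of triples $(w,s,v)$ therefore tends to $0$. The last factor tends to $\one_E(iv)$ in $L^1_{\mathrm{loc}}$. The product of the first two, as a tensor product in the variables $w$ and $w+sv$, tends weak-$*$ to $g_j(w)g_k(w+sv)$. Hence $g_k$ vanishes almost everywhere on $w+\Gamma$ for almost every $w$ with $g_j(w)>0$. By continuity of translation, the same holds for every $w\in F_j$.

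Let $z$ be a density point of $\{g_k>0\}$, and let $iv$ be a density point of $E$. If $w\in z+\R v$, then $w+\Gamma$ has positive density at $z$. We conclude that
\begin{equation}\label{eq:line}
(z+\R v)\cap F_j=\emptyset .
\end{equation}
This implies that $F_j\cap F_k$ is totally disconnected. Indeed, suppose that it has a connected subset $K$ with more than one point. Choose $v$ as above so that the projection of $K$ along $v$ is a nondegenerate interval. Then choose $z$ close to a point of $K$ that projects to the interior of this interval. The line $z+\R v$ meets $K$, contrary to \eqref{eq:line}.

Now suppose that $M_1,M_2$ is a partition as in the statement. The closed sets $F=\bigcup_{j\in M_1}F_j$ and $F'=\bigcup_{k\in M_2}F_k$ cover $\C$, and by \eqref{eq:line} neither contains the other. So the complement of $F\cap F'$ is disconnected. But $F\cap F'$ is a finite union of closed totally disconnected subsets of the plane. Such a union has dimension at most zero and cannot disconnect the plane~\cite[Chapters II and IV]{hw}. This proves the lemma for blow-ups.

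Finally, let $M_1,M_2$ be a partition of $C(x)$ into nonempty sets. Arbitrarily near $x$ and for arbitrarily small $\varepsilon$, the continuous function $\sum_{j\in M_1}f_j^\varepsilon$ takes values near $1$ and values near $0$. So there are $x_n\to x$ and $\varepsilon_n\to0$ with $\sum_{j\in M_1}f_j^{\varepsilon_n}(x_n)=1/2$. A blow-up along a subsequence has colors in both $M_1$ and $M_2$, and the first case applies.
\end{proof}

This has a strong consequence at four-color points. Let $J'(x)$ be the set of $u\in J(x)$ such that $\omega u$ or $\overline\omega u$ also lies in $J(x)$.

\begin{lemma}\label{lem:four}
Let $x$ be a four-color point. After renaming the colors, $L_x(u)$ is $\{1,2\}$ or $\{3,4\}$ for almost every $u\in J'(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:palette}(b), almost every palette has at least two colors. By (d), for almost every $u\in J'(x)$ the palette is then a pair, and both it and its complement are separated at $x$. There are three ways to divide $[4]$ into two pairs. If two of them occurred, say $\{1,2\},\{3,4\}$ and $\{1,3\},\{2,4\}$, then $M_1=\{1,4\}$ and $M_2=\{2,3\}$ would contradict Lemma~\ref{lem:connected}.
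\end{proof}

\subsection{Reduction}

We now replace the weak coloring by a finite map. Let $R$ be a closed annulus or square, and take a triangulation of $R$, with curved edges allowed, whose vertices are colored. Give the closed dual cell of each vertex (its star in the barycentric subdivision) the color of that vertex. A \emph{piece} is a connected component of the union of the cells of one color.

If no triangle has three colors, then each triangle has either zero or two edges with differently colored ends. In that case no point lies in three pieces, and the borders between pieces are pairwise disjoint simple curves. Each border either is closed or has both ends on $\partial R$, and it has a single piece on each side.

\begin{proposition}\label{prop:map}
Suppose that $R\subset\Omega$ contains no four-color point, and that $x$ and $x+u$ are triangular for all $x\in R$ and $u\in J(x)$. Then, for every $\gamma>0$, there is a triangulation of $R$ with vertices colored by $[4]$ such that
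\begin{enumerate}[label=(\roman*)]
\item no triangle has three colors;
\item every piece has diameter at most $1+\gamma$;
\item if two pieces of the same color have diameters at least $\gamma$ and are at distance at most $1-\gamma$, then their union has diameter at most $1+\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Three-color points.} The set $Z=\{x\in R:|C(x)|=3\}$ is compact, and $C(x)$ is locally constant on it. Let $x\in Z$. Since $x$ is triangular, Lemma~\ref{lem:palette}(d) gives a set of directions of positive measure whose palettes omit the color missing from $C(x)$. By (b) and (f), almost all of these palettes are pairs. Thus some pair in $C(x)$ is separated at $x$. By Lemma~\ref{lem:connected}, there is only one such pair. We call the remaining element of $C(x)$ the \emph{middle color} of $x$.

The middle color is locally constant on $Z$. To see this, let $\{j,k\}\subset C(x)$ be separated at $x$, and choose a compact set $E\subset J(x)$ of positive measure on which $L_x=\{j,k\}$. By Lemma~\ref{lem:palette}(a), for every typical $p\in A_j$ near $x$ we have $p+u\in A_k$ on at least two thirds of $E$. The same holds with $j$ and $k$ exchanged. For $x'\in Z$ near $x$, each of $E_j(x')$ and $E_k(x')$ therefore contains at least two thirds of $E$. By (f), the pair $\{j,k\}$ is separated at $x'$.

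Hence the sets $Z_l$ of points with middle color $l$ are compact and disjoint. Fix pairwise disjoint open sets $V_l\supseteq Z_l$.

\emph{Step 2: The coloring.} Let $0<\delta<1/5$, and triangulate $R$ with triangles of diameter at most $\varepsilon^2$. Give a vertex $z$ the color $l$ if $z\in V_l$ and $f_l^\varepsilon(z)\ge\delta$. If this rule does not apply, give it a color $j$ maximizing $f_j^\varepsilon(z)$. For small $\varepsilon$ this maximum is at least $1/5$, and so
\begin{equation}\label{eq:fat}
f_j^\varepsilon\ge\delta/2\quad\text{on every piece of color }j.
\end{equation}

We claim that for some $\delta$, property (i) holds for all small $\varepsilon$. Suppose not. For each $\delta$, there is then a sequence of triangles with the same three colors $j,k,l$ that converges, as $\varepsilon\to0$, to a point $x_\delta$. By \eqref{eq:fat}, we have $C(x_\delta)=\{j,k,l\}$. Say that $l$ is the middle color. The triangles eventually lie in $V_l$, so their vertices of colors $j$ and $k$ were colored by the second rule. We can therefore find $\varepsilon<\delta$ and a point $z$ within $\delta$ of $x_\delta$ with
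\[
f_j^\varepsilon(z)\ge1/6,\qquad f_k^\varepsilon(z)\ge1/6,\qquad f_l^\varepsilon(z)<\delta .
\]
Let $\delta\to0$ along a sequence for which $j,k,l$ are fixed and $x_\delta$ converges to some $x\in Z_l$. A subsequence of the pairs $(z,\varepsilon)$ yields a blow-up at $x$ whose colors are exactly $j$ and $k$. This pair is separated at $x$, contradicting Lemma~\ref{lem:connected}. Fix $\delta$ as in the claim.

\emph{Step 3: Diameters.} Let $K$ and $K'$ be Hausdorff limits of pieces of color $j$ along a sequence $\varepsilon\to0$. They are connected, and by \eqref{eq:fat} they lie in $\overline{A_j}$. If $a\in A_j$, then $f_j^\varepsilon(a)\to1$. By \eqref{eq:sum} and \eqref{eq:fat}, the pieces of color $j$ eventually miss the unit circle around $a$. Hence neither $K$ nor $K'$ has points both strictly inside and strictly outside this circle. By continuity, this remains true for every $a\in\overline{A_j}$. Taking $a\in K$ shows that $\operatorname{diam}K\le1$.

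Suppose that neither $K$ nor $K'$ is a single point, and that there are $b,c\in K$ and $b',c'\in K'$ with $|b-b'|<1<|c-c'|$. Take $p\in K$ near $b$ and $p'\in K'$ near $c'$. Since $b'$ is inside the unit circle around $p$, we have $|p-p'|\le1$. Since $c$ is outside the unit circle around $p'$, we have $|p-p'|\ge1$. There are infinitely many choices for each of $p$ and $p'$, but two distinct unit circles share at most two points. So this situation is impossible.

By compactness of the Hausdorff metric, (ii) and (iii) hold for all sufficiently small $\varepsilon$.
\end{proof}

\subsection{Verification}

A finite graph that is not 4-colorable has a 5-chromatic induced subgraph. By Proposition~\ref{prop:transfer}, we can thus find a 5-chromatic unit-distance graph in $\Omega$ by showing that $\Omega$ has no weak coloring. We do this for disks and then for strips, and we finish by checking the coloring in Figure~\ref{fig:disk}.

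\subsubsection{Four-color points in the disk.}
Let $\Omega=\{|z|<r\}$, where we may assume $r_*<r<0.87$, and suppose that $\Omega$ has a weak coloring. We show that there is no four-color point $x$ with $t=|x|\ge0.45$. After a rotation, we may take $x=-t$. Then
\[
J(x)=\{e^{i\theta}:|\theta|<\alpha\},\qquad\cos\alpha=\frac{1+t^2-r^2}{2t}.
\]
Name the colors as in Lemma~\ref{lem:four}. There are two cases.

\emph{Case 1: $t\ge1/\sqrt3$.} In this range $\cos\alpha$ increases with $t$, so $\cos\alpha\le1/(2r)$ and $\alpha>54^\circ$. The point $x+e^{-i\alpha}$ lies on $\partial\Omega$ and equals $-a-i\sqrt{r^2-a^2}$, where $a=(t^2+r^2-1)/(2t)$. Therefore
\[
|x+e^{-i\alpha}+e^{i\pi/6}|^2=r^2+1-\bigl(\sqrt3\,a+\sqrt{r^2-a^2}\bigr).
\]
The quantity $a$ increases with $t$ and with $r$, so $1/\sqrt3-1/2\le a<0.3$. On this range, the expression in parentheses is strictly increasing in $a$ and in $r$. At $a=1/\sqrt3-1/2$ and $r=r_*$ it equals $(1-\sqrt3/2)+\sqrt3/2=1$. Since $r>r_*$, we obtain
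\[
x+e^{-i\alpha}+e^{i\pi/6}\in\Omega .
\]
Also, $x+e^{i\alpha}+e^{-i\alpha}=(1-r^2)/t\in\Omega$. So for $\theta$ slightly less than $\alpha$, any two consecutive vectors $u,v$ in the list
\[
e^{i\pi/6},\quad e^{-i\theta},\quad e^{i\theta},\quad e^{-i\pi/6}
\]
satisfy $x+u+v\in\Omega$. This remains true on small neighborhoods of the four vectors, and these neighborhoods lie in $J'(x)$. By Lemma~\ref{lem:palette}(e), consecutive neighborhoods cannot carry complementary palettes. By Lemma~\ref{lem:four}, the palette is thus one and the same pair almost everywhere on all four neighborhoods. The first and last vectors differ by a factor $\omega$, so this contradicts Lemma~\ref{lem:palette}(d).

\emph{Case 2: $0.45\le t<1/\sqrt3$.} The roots of $t^2-t+1=r_*^2$ are $1-1/\sqrt3<0.45$ and $1/\sqrt3$. Hence $t^2-t+1<r^2$, which means that $\alpha>60^\circ$ and $J'(x)=J(x)$. By Lemma~\ref{lem:palette}(d), rotation by $\omega$ exchanges the palettes $\{1,2\}$ and $\{3,4\}$, so both occur with positive measure. Since $J(x)$ is connected, there is a vector $u\in J(x)$ such that both occur with positive measure in every neighborhood of $u$. One of $\omega u$ and $\overline\omega u$, say $u'$, lies in $J(x)$, and it has the same property. By Lemma~\ref{lem:palette}(c), both $x+u$ and $x+u'$ are four-color points. Together with $x$ they form a unit equilateral triangle, which must have a vertex of modulus at least $1/\sqrt3$. This contradicts Case 1.

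\subsubsection{The map in the disk.}
Let $R=\{0.45\le|z|\le0.75\}$. We have just shown that $R$ has no four-color point. A point of $\Omega$ with modulus $t$ is triangular if $t^2-\sqrt3\,t+1<r^2$, and this holds whenever $0.25\le t<r$. So Proposition~\ref{prop:map} applies, and we take $\gamma=0.01$.

Call a piece \emph{crossing} if it meets both boundary circles of $R$. Crossing pieces have diameter at least $0.3$, and any two are at distance at most $0.9$. So the union of the crossing pieces of one color has diameter at most $1.01$. Let $O$ be the outer circle of $R$. A subset of $O$ of diameter at most $1.01$ lies in an arc of angle at most $2\arcsin(1.01/1.5)<85^\circ$. For each piece $K$ that meets $O$, let $I(K)$ be the shortest arc containing $K\cap O$.

We claim that if $K$ is not crossing, then $I(K)$ is strictly contained in some $I(K')$. Since $K$ is connected and misses the inner disk $\{|z|\le0.45\}$, some border $\beta$ of $K$ separates $K\setminus\beta$ from the inner disk within $\{|z|\le0.75\}$. For every $w\in K\cap O$, the radial segment from the inner circle to $-w$ is at distance $1.2$ from $w$, so it misses $K$. A closed curve $\beta$ would surround the inner disk and meet this segment. Thus $\beta$ has two ends $w_1,w_2\in O$. The same segment shows that $-w_1$ lies on the same side of $\beta$ as the inner disk. Hence $K\cap O$ lies in the shorter arc between $w_1$ and $w_2$, and this arc is $I(K)$. The piece $K'$ on the other side of $\beta$ contains $w_1$, $w_2$, and the points of $O$ just beyond them. This proves the claim.

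The arcs $I(K)$ cover $O$, and by the claim the maximal ones come from crossing pieces. So $O$ is covered by four arcs of angle less than $85^\circ$, one for each color. This is impossible. Hence $\Omega$ has no weak coloring, and every disk of radius greater than $r_*$ contains a 5-chromatic unit-distance graph.

\subsubsection{Strips.}
It suffices to treat widths $1<w<2$. Let
\[
\Omega=\{z:|\operatorname{Re}z|<10,\ |\operatorname{Im}z|<w/2\},
\]
and suppose that $\Omega$ has a weak coloring. Let $R$ be an axis-parallel square centered at the origin, with side $s\in(1,w)$.

Let $x\in\Omega$ be within distance 1 of $R$, at distances $h$ and $h'$ from the top and bottom of $\Omega$. Choose $\theta\in(0,\pi/3)$ with $\sin\theta/\sin(\pi/3-\theta)=h/h'$. The sum of these two sines is at most $1<h+h'$, so they are less than $h$ and $h'$, respectively. With $u=e^{i(\theta-\pi/3)}$, it follows that
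\[
x+u,\quad x+\omega u,\quad x+u+\omega u\ \in\ \Omega,
\]
and the same holds for all nearby $u$. In particular, $x$ is triangular. If $x$ were a four-color point, then Lemma~\ref{lem:palette}(b) and (d) would give $L_x(u)\cup L_x(\omega u)=[4]$ for almost all of these $u$, contrary to (e).

Proposition~\ref{prop:map} with $\gamma<s-1$ now covers $R$ by finitely many closed pieces, such that no piece meets two opposite sides and no point lies in three pieces. This contradicts Lebesgue's covering theorem~\cite[Chapter IV]{hw}, and Theorem~\ref{thm:strip} follows.

\subsubsection{The 4-coloring.}
Let $y_1=(0,\sqrt3/2)$, $y_2=(-1/2,0)$ and $y_3=(1/2,0)$. The closed disk of radius $r_*$ around their centroid is
\[
B=\bigl\{(a,b):a^2+b^2\le5/4+(b-1)/\sqrt3\bigr\}.
\]
Let $\Delta$ be the Reuleaux triangle of points within distance 1 of all three $y_k$. For $k=1,2,3$, let $S_k$ be the set of points of $B$ at distance greater than 1 from $y_k$ and at most 1 from the other two vertices. Let $W_k$ be the set of points of $B$ at distance greater than 1 from both vertices other than $y_k$. Give color $k$ to $S_k\cup W_k\cup\{y_k\}$, and color $4$ to $\Delta\setminus\{y_1,y_2,y_3\}$. These four sets cover $B$.

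Two points of $\Delta$ are at distance 1 only if one of them is a vertex, so color $4$ contains no such pair. By symmetry, it remains to check color $1$. The set $S_1$ lies in $\{|a|\le1/2,\ b<0\}$ and in the mirror image of $\Delta$ across the line $y_2y_3$. It contains no vertex of this mirror image, so it has no two points at distance 1.

Next, let $(a,b)\in W_1$, say with $a\ge0$. Then $a^2+b^2>3/4+a$. Comparing with the inequality defining $B$ gives $a<1/2+(b-1)/\sqrt3$, and in particular $b>0$. If $b\ge1$, then
\[
a^2+(b-1)^2\le1/4-(2-1/\sqrt3)(b-1)\le1/4,
\]
and equality throughout would force $(a,b)=(1/2,1)\notin W_1$. If $b<1$, then $a<1/2$ and $b^2>1-(1/2-a)^2\ge3/4$. In this case $1-b<1-b^2<1/2-a$, so $a+(1-b)<1/2$. Thus $W_1\cup\{y_1\}$ lies in the open disk of radius $1/2$ around $(0,1)$, and it has no two points at distance 1. It also lies in $\{|a|<1/2,\ b\ge\sqrt3/2\}$.

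Finally, let $q\in S_1$. By definition, $|q-y_1|>1$. If $p\in W_1$, then the segment $pq$ meets one of the segments $y_1y_2$ and $y_1y_3$, say the first. The triangle inequality at the intersection point gives
\[
|p-q|+|y_1-y_2|\ge|p-y_2|+|q-y_1|>2,
\]
so $|p-q|>1$. Therefore $B$ is 4-colorable, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
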